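\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
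\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lr}{lr}
\DeclareMathOperator{\pvr}{pvr}

\begin{document}

\title{Random Generation and the Lower Rank of $\SL_n(R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups, random generation, lower rank, Chevalley groups.}

\begin{abstract}
Let $R$ be a complete Noetherian local ring of Krull dimension $d\geq1$ with finite residue field of characteristic $p$. For $p\nmid n$ we determine the least number of random elements of $\SL_n(R)$ that generate an open subgroup with probability $1$, and we show that it equals the lower rank of $\SL_n(R)$. If $R$ is regular, this number is $1+\lceil d/(n-1)\rceil$. For every other Chevalley group, and all but finitely many $p$, we show that both invariants are finite and determine them up to a bounded factor. We also show that every positive integer is the lower rank of a hereditarily just infinite profinite group.
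\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Given a profinite group $\Gamma$ and a positive integer $r$, let $Q(\Gamma,r)$ be the probability that $r$ Haar-random elements of $\Gamma$ generate an open subgroup. (Generation is always meant topologically.) This quantity was introduced by Mann \cite{Mann}, who showed that a compact $p$-adic analytic group has $Q(\Gamma,r)=1$ for some $r$. It is closely tied to an older invariant of Lubotzky and Mann \cite{LM}.

\begin{defn}
The {\bfseries lower rank} $\lr(\Gamma)$ is the least $r$ such that every open subgroup of $\Gamma$ contains an open subgroup generated by $r$ elements. The {\bfseries probabilistic virtual rank} $\pvr(\Gamma)$ is the least $r$ with $Q(\Gamma,r)=1$. Either may be infinite.
\end{defn}

Open subgroups have positive measure, so $\lr(\Gamma)\leq\pvr(\Gamma)$. Lubotzky and Shalev \cite{LS} began the study of analytic groups over rings such as $\F_p[[t_1,\dots,t_d]]$, and found groups of finite lower rank over $\F_p[[t]]$ that are not $p$-adic analytic. Barnea and Larsen \cite{BL} then used a theorem of Pink \cite{Pink} to prove that $Q(\Gamma,2)=1$ for every compact open subgroup of a simply connected semisimple group over a local field. For recent work on these invariants see \cite{BLPV,PVR}.

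These theorems concern rings of Krull dimension $1$. What are the two invariants for a group such as $\SL_n(\Z_p[[t]])$ or $\SL_n(\F_p[[t_1,\dots,t_d]])$? As far as we know, even their finiteness has been open. Two examples show what an answer has to take into account.

\subsection{First examples}\label{sub:ex}
Let $R$ be $\Z_p[[t]]$ or $\F_p[[s,t]]$, and let $x,y\in\SL_2(R)$ be congruent to $1$ modulo the maximal ideal. Then $\tr(xyx^{-1}y^{-1})-2$ is not a unit, so it lies in a prime $\p$ of height $1$. Over an algebraic closure of the fraction field of $R/\p$, the matrices $x$ and $y$ have a common eigenvector. The group they generate is therefore solvable modulo $\p$, and cannot be open. Thus $\lr(\SL_2(R))\geq3$, and the Krull dimension matters.

Now let $R=\Z_p[\epsilon_1,\dots,\epsilon_j]/(\epsilon_1,\dots,\epsilon_j)^2$, which has dimension $1$. Then $\SL_2(R)$ is the semidirect product of $\SL_2(\Z_p)$ with $j$ copies of $\mathfrak{sl}_2(\Z_p)$. If $r$ elements generate an open subgroup, they define $j$ independent classes in $H^1(F_r,\mathfrak{sl}_2(\Q_p))$, where $F_r$ is free of rank $r$. This forces $j\leq3(r-1)$, so the derivations of $R$ matter too.

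\subsection{Statement of results and outline}
Throughout, $(R,\m)$ is a commutative complete Noetherian local ring of dimension $d\geq1$, with finite residue field of characteristic $p$. Let $\Omega$ be its module of continuous differentials, and put
\[
e=\max_{\p\neq\m}\bigl(\dim R/\p+\dim_{\kappa(\p)}\Omega\otimes_R\kappa(\p)-1\bigr),
\]
where $\kappa(\p)$ is the residue field at the prime $\p$. Our main result is that, for $\SL_n$, the two obstructions above are the only ones.

\begin{thm}\label{thm:SLn}
If $n\geq2$ and $p\nmid n$, then
\[
\lr(\SL_n(R))=\pvr(\SL_n(R))=1+\left\lceil\max\left(\frac{d}{n-1},\frac{e}{n^2-1}\right)\right\rceil.
\]
If $R$ is regular, this number is $1+\lceil d/(n-1)\rceil$.
\end{thm}

For example, when $p\nmid n$, two random elements of $\SL_n(\F_p[[t_1,\dots,t_d]])$ generate an open subgroup with probability $1$ if and only if $d<n$.

More generally, let $G$ be a simply connected Chevalley group scheme with irreducible root system. Write $\ell$ for its rank, $D$ for its dimension, and $c$ for the least codimension of a proper parabolic subgroup. We need $p$ to be \emph{suitable} for $G$ in the sense of Definition~\ref{def:suitable}, which excludes finitely many primes.

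\begin{thm}\label{thm:G}
If $p$ is suitable for $G$, then
\[
1+\left\lceil\max\left(\frac dc,\frac eD\right)\right\rceil\leq\lr(G(R))\leq\pvr(G(R))\leq1+\left\lceil\max\left(\frac d\ell,\frac eD\right)\right\rceil.
\]
\end{thm}

We have $c=\ell$ in type $A$, and $c<8\ell$ in all types. The proof treats an $r$-tuple in $G(R)$ as a morphism $\Spec R\to G^r$. The tuple generates an open subgroup provided that, away from the closed point, this morphism avoids the degenerate tuples and is an embedding modulo conjugation. A transversality argument shows that this holds almost surely once $r$ is large enough.

Finally, recall that an infinite profinite group is \emph{hereditarily just infinite} if, in each of its open subgroups, every nontrivial closed normal subgroup is open. Such a group can have lower rank $1$ or $2$, and Ershov and Jaikin-Zapirain \cite{EJ} showed that it can have infinite lower rank. The work of Vannacci \cite{Van} and of Klopsch and Vannacci \cite{KV} leads to the question of which other values occur. We know of no earlier example with finite lower rank greater than $2$. The groups $G(R)$ with $d\geq2$ are not just infinite, but a different construction gives every value.

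\begin{thm}\label{thm:hji}
For every $r\geq2$ there is a hereditarily just infinite profinite group $\Gamma$ with $\lr(\Gamma)=\pvr(\Gamma)=r$.
\end{thm}

Section~\ref{sec:back} fixes notation and collects some dimension estimates. Section~\ref{sec:open} gives a criterion for openness. We prove the upper bound of Theorem~\ref{thm:G} in Section~\ref{sec:random}. In Section~\ref{sec:lower} we prove the lower bound, deduce Theorem~\ref{thm:SLn}, and give an application to Galois representations. Section~\ref{sec:hji}, which is independent of the others, proves Theorem~\ref{thm:hji}.

\section{Background}\label{sec:back}

\subsection{Complete local rings}
Let $W$ be the ring of Witt vectors of $R/\m$, and write $R=W[[t_1,\dots,t_s]]/I$. Then $\Omega$ is the quotient of $\bigoplus R\,\dd t_i$ by the submodule generated by the $\dd f$ with $f\in I$. Every derivation from $R$ to a finitely generated $R$-module is continuous, kills $W$, and factors uniquely through $\dd\colon R\to\Omega$. We will often use that submodules of finitely generated $R$-modules are closed.

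Let $U=\Spec R\setminus\{\m\}$, a scheme of dimension $d-1$. A \emph{geometric point} of $U$ is a ring homomorphism $\alpha\colon R\to k$ with $k$ algebraically closed and $\ker\alpha\neq\m$. Its image is infinite. We identify $\partial\in\Hom_R(\Omega,k)$ with the derivation $\partial\circ\dd$, so that $\alpha+\epsilon\partial$ is a homomorphism from $R$ to the dual numbers $k[\epsilon]$.

We say that a constructible subset of a Noetherian scheme has dimension at most $j$ if it is a finite union of locally closed subsets of Krull dimension at most $j$. If a constructible set lies over a base of dimension at most $j$, with fibers of dimension at most $j'$, then it has dimension at most $j+j'$.

\subsection{Chevalley groups}
Let $\g$ be the Lie algebra of $G$. For an ideal $I\subseteq\m$, let $G(I)$ be the kernel of $G(R)\to G(R/I)$. There is a $G(R)$-equivariant isomorphism $G(I)/G(I^2)\simeq\g\otimes I/I^2$. The big cell gives an open immersion $\varphi\colon V\to G$, where $V\subseteq\A^D_\Z$ is open and $\varphi(0)=1$. It induces a bijection $\m^{\oplus D}\to G(\m)$, which preserves Haar measure because it is a bijection modulo every power of $\m$. We also write $\varphi$ for the map $V^r\to G^r$.

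\begin{defn}\label{def:suitable}
The prime $p$ is {\bfseries suitable} for $G$ if, for every algebraically closed field $k$ of characteristic $0$ or $p$, the $G_k$-module $\g_k$ is irreducible and $\ad\colon\g_k\to\End(\g_k)$ has a $G_k$-equivariant linear left inverse $\pi$.
\end{defn}

All sufficiently large primes are suitable, since $\pi$ can be defined by the trace pairing whenever the Killing form is nondegenerate. Every $p\nmid n$ is suitable for $\SL_n$. Indeed, $\mathfrak{sl}_n$ is then simple and $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus k$. Extending $T\in\End(\mathfrak{sl}_n)$ by zero on the scalars, we can take $\pi(T)$ to be the traceless part of $\frac1n\sum_{i,j}T(E_{ij})E_{ji}$. \emph{Until the end of Section~\ref{sec:lower} we assume that $p$ is suitable.}

For $x\in G(k)^r$, put $\delta(x)=\sum_i(\dim C_G(x_i)-\ell)\geq0$.

\begin{lemma}\label{lem:dims}
Let $r\geq2$, and let $k$ be algebraically closed of characteristic $0$ or $p$. The following hold in $G_k^r$.
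\begin{enumerate}
\item For $N\geq1$, the tuples with $x_1^N=\dots=x_r^N=1$ have codimension at least $r\ell$.
\item The tuples for which the $\Ad x_i$ act reducibly on $\g_k$ have codimension at least $(r-1)\ell$.
\item The tuples with $\delta(x)\geq j$ have codimension at least $j$.
\item For fixed $y$, the tuples $x$ with $\Ad x$ simultaneously conjugate to $\Ad y$ under $\GL(\g_k)$ form a set of dimension at most $D$.
\end{enumerate}
The sets in (1), (2) and (3) are fibers of closed subsets of $G^r_\Z$.
\end{lemma}

\begin{proof}
The last assertion follows from the properness of Grassmannians and the semicontinuity of the dimension of centralizers.

The fundamental characters give a map $G_k\to\A^\ell$ whose fibers have dimension $D-\ell$ and are finite unions of conjugacy classes \cite{St,Lu}. The solutions of $g^N=1$ lie in finitely many fibers, which proves (1). The elements whose centralizer has dimension at least $\ell+j$ meet each fiber in dimension at most $D-\ell-j$. They therefore have codimension at least $j$, and (3) follows.

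For (2) we may take $k$ uncountable. A tuple acting reducibly generates a subgroup that is not Zariski dense. If this subgroup is finite, the tuple lies in one of the sets in (1). Otherwise it lies in a maximal closed subgroup $M$ of positive dimension, and there are finitely many conjugacy classes of these \cite[Corollary 3]{LiSe}. The tuples lying in some conjugate of $M$ have codimension at least $(r-1)\dim G/M$. A maximal torus acts on $G/M$ with finite kernel, so it has an orbit of dimension $\ell$, and $\dim G/M\geq\ell$. Thus the closed set in (2) is covered by countably many subvarieties of codimension at least $(r-1)\ell$. This suffices, as $k$ is uncountable.

For (4) we use Richardson's tangent space argument \cite{Ri}. The stabilizer of a tuple in $\GL(\g_k)$ is the unit group of an algebra, hence smooth, so the orbit maps are separable. A tangent vector $(\xi_ix_i)_i$ to our set at $x$ therefore satisfies
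\begin{equation}\label{eq:T}
\ad\xi_i=T-\Ad(x_i)\,T\Ad(x_i)^{-1}\qquad(1\leq i\leq r)
\end{equation}
for some $T\in\End(\g_k)$. Applying $\pi$ gives $\xi_i=X-\Ad(x_i)X$ with $X=\pi(T)$. So the tangent spaces have dimension at most $D$.
\end{proof}

\section{Openness can be checked away from the closed point}\label{sec:open}

Fix $x\in G(R)^r$, and let $H$ be the closed subgroup that it generates. Let $B_x$ be the closed subring of $R$ generated by the coefficients of the polynomials $\det(t-\Ad x_i)^D$. We consider four conditions, each imposed at every geometric point $\alpha\colon R\to k$ of $U$.
\begin{enumerate}
\item[(C1)] Some $\alpha(x_i)$ has infinite order.
\item[(C2)] The $\Ad\alpha(x_i)$ act irreducibly on $\g_k$.
\item[(C3)] If $0\neq\partial\in\Hom_R(\Omega,k)$ and $(\alpha+\epsilon\partial)(x_i)=(1+\epsilon\xi_i)\alpha(x_i)$, then there is no $X\in\g_k$ with $\xi_i=X-\Ad(\alpha(x_i))X$ for all $i$.
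\item[(C4)] If $\beta\colon R\to k$ is a geometric point of $U$ with $\beta\neq\alpha$ and $\beta|_{B_x}=\alpha|_{B_x}$, then $\Ad\alpha(x)$ and $\Ad\beta(x)$ are not conjugate under $\GL(\g_k)$.
\end{enumerate}

\begin{prop}\label{prop:open}
If $x$ satisfies (C1)--(C4), then $H$ is open in $G(R)$.
\end{prop}

As in Pink's work over local fields \cite{Pink}, we pass from the traces of the adjoint representation to the algebra it spans, and then to the group. We begin with a finiteness statement.

\begin{lemma}\label{lem:finite}
If (C1) holds, then $R$ is a finite $B_x$-module.
\end{lemma}

\begin{proof}
Let $\n=B_x\cap\m$. If a geometric point $\alpha$ of $U$ killed $\n$, then $\alpha(B_x)$ would be a finite field. Each $\Ad\alpha(x_i)$ would be a matrix in characteristic $p$ whose eigenvalues are roots of unity, so each $\alpha(x_i)$ would have finite order. This contradicts (C1), so $R/\n R$ is finite. If $M$ is the $B_x$-span of a set of representatives, then $R=M+\n^jR$ for all $j$. As $M$ is compact, $R=M$.
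\end{proof}

Put $E=\End(\g_R)$. Let $A$ be the closed subring of $R$ generated by the coefficients of the characteristic polynomials of the operators
\[
T_{h,h'}\colon E\to E,\qquad u\mapsto\Ad(h)\,u\Ad(h')\qquad(h,h'\in H).
\]
It contains $B_x$, and it contains $\tr T_{h,h'}=\tr(\Ad h)\tr(\Ad h')$.

\begin{lemma}\label{lem:trace}
If (C1)--(C4) hold, then $A$ contains a power of $\m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, $R$ is finite over $A$. So $A$ is local, and it is Noetherian by the Eakin--Nagata theorem. Let $k$ be an algebraic closure of the residue field at a nonmaximal prime of $A$. We claim that $R\otimes_Ak=k$.

If not, this finite $k$-algebra has a quotient $S$ isomorphic to $k\times k$ or $k[\epsilon]$. In the first case, $R\to S$ is a pair of distinct geometric points $\alpha,\beta$ of $U$ that agree on $A$. In the second it is $\alpha+\epsilon\partial$ with $\partial\neq0$, and $\partial$ factors through $\Omega$ because it is $A$-linear and $R$ is finite over $A$.

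Let $\mathcal B\subseteq\End(\g_S)$ be the $k$-algebra spanned by $\Ad H$. We have $\tr(a)\tr(b)\in k$ for all $a,b\in\mathcal B$, so $\mathcal B\neq\End(\g_S)$. By (C2) and Burnside's theorem, each projection $S\to k$ maps $\mathcal B$ onto the simple algebra $\End(\g_k)$. Hence $\mathcal B$ is the graph of an automorphism of $\End(\g_k)$ in the first case, and of a derivation in the second. Both are inner. The first case now contradicts (C4). In the second, \eqref{eq:T} holds for the tuple $\alpha(x)$, and applying $\pi$ contradicts (C3).

This proves the claim. The finite $A$-module $R/A$ is thus supported at the closed point, so it is a finite set. Since $A$ is closed, it is open.
\end{proof}

\begin{lemma}\label{lem:algebra}
If (C1)--(C4) hold, then the closed additive span of $\Ad H$ contains $\m^NE$ for some $N\geq1$.
\end{lemma}

\begin{proof}
We use Razmyslov's method of absorbing traces; see \cite[\S1.4]{Row}. Let $\nu=D^2$ and consider the Capelli polynomial
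\[
f(u;v)=\sum_{\sigma\in S_\nu}\operatorname{sgn}(\sigma)\,v_0u_{\sigma(1)}v_1\cdots u_{\sigma(\nu)}v_\nu.
\]
Let $\mathcal C$ be the closed additive span of its values on $\Ad H$. It is enough to show that $\mathcal C\supseteq\m^NE$. As $f$ is multilinear and alternating in $u$, and $E$ is free of rank $\nu$, every $R$-linear $T\colon E\to E$ satisfies
\[
f((1+tT)u_1,\dots,(1+tT)u_\nu;v)=\det(1+tT)\,f(u;v).
\]
Taking $T=T_{h,h'}$ and comparing coefficients of $t$ shows that $A\mathcal C\subseteq\mathcal C$.

The values of $f$ on the $D\times D$ matrices over a field span all such matrices. By (C2) and Burnside's theorem, $E/R\mathcal C$ is therefore supported at $\m$. Choose $a,b\geq1$ with $\m^a\subseteq A$ and $\m^bE\subseteq R\mathcal C$. Then $\m^{a+b}E\subseteq\m^a\mathcal C\subseteq\mathcal C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Take $N$ as in Lemma~\ref{lem:algebra}. The \emph{level} of a subgroup $K\subseteq G(\m)$ will mean the smallest ideal $I$ with $K\subseteq G(I)$. Call an ideal $I\subseteq\m^{2N}$ \emph{attained} if it is the level of $H\cap G(I)$.

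Suppose that $I$ is attained, and let $L$ be the image of $H\cap G(I)$ in $\g\otimes I/I^2$. It is a closed subgroup stable under $\Ad H$, and hence under $\m^NE$. The coordinates of its elements generate $I/I^2$, so $L$ contains $\g\otimes(\m^NI/I^2)$. Thus
\begin{equation}\label{eq:step}
G(\m^NI)\subseteq H\cdot G(I^2)\subseteq H\cdot G(\m^{2N}I).
\end{equation}
Moreover, the level $I'$ of $H\cap G(\m^NI)$ satisfies $I'+I^2=\m^NI$. Since $I^2\subseteq\m\cdot\m^NI$, Nakayama's lemma shows that $\m^NI$ is attained.

Now let $J$ be the level of $H\cap G(\m^{2N})$, which is attained. The image of $H$ in $G(R/J)$ is finite, so $J$ is $\m$-primary by (C1). Applying \eqref{eq:step} to $J,\m^NJ,\m^{2N}J,\dots$ gives $G(\m^NJ)\subseteq H\cdot G(\m^{jN}J)$ for every $j$. As $H$ is closed, it contains the open subgroup $G(\m^NJ)$.
\end{proof}

\section{Almost all tuples generate open subgroups}\label{sec:random}

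Over $\Z_p$ one can argue that the bad tuples lie in the zero set of an analytic function, and show that this set is null by applying Fubini's theorem one variable at a time; see for example \cite[Section 4]{DR}. Our conditions involve uncountably many primes of $R$. We keep the induction on variables, but follow the dimension of the locus where a condition fails.

\begin{lemma}\label{lem:trans}
Let $B\subseteq R$ be a closed subring. Let $Y$ be a scheme of finite type over $R$ such that $B$ has infinite image in every residue field of $Y$, and let $\mathcal E$ be a vector bundle of rank $b$ on $Y$. Let $\theta\colon\m\to H^0(Y,\mathcal E)$ be a $B$-linear map whose image generates $\mathcal E$. Assume that $\theta$ is a continuous map to a finitely generated $R$-module followed by an $R$-linear map.

If $Z$ is a constructible subset of the total space of $\mathcal E^{\oplus M}$ of dimension less than $bM$, then the section $\theta(z)$ misses $Z$ for almost all $z\in\m^{\oplus M}$.
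\end{lemma}

\begin{proof}
After passing to finite covers of $Y$ and $Z$, we may assume that $\mathcal E$ has a basis $\theta(a_1),\dots,\theta(a_b)$, and that $Z=\Spec C$ is affine and locally closed with $\dim C<bM$. Let $f_1,\dots,f_{bM}\in C$ be the fiber coordinates for this basis, and let $s_j(z)\in C$ be the coordinates of $\theta(z)$. The section misses $Z$ exactly when the $f_j-s_j(z)$ generate the unit ideal. Call such a $z$ good.

The good set is Borel. To see this, write $C$ as a quotient of a polynomial ring over $R$, and bound the degrees of the polynomials in an identity expressing $1$ in terms of the $f_j-s_j(z)$ and the relations of $C$. By the compactness of $R$ and the last assumption on $\theta$, the $z$ admitting such an identity form a compact set. The good set is a countable union of these.

Fix $z$. For $\lambda\in B^{bM}$, let $z_\lambda$ be obtained by adding to the entries of $z$ the corresponding linear combinations of $a_1,\dots,a_b$, so that $s_j(z_\lambda)=s_j(z)+\lambda_j$. Let $\mathfrak P$ be a minimal prime of $C$. The set of $\lambda_1$ with $f_1-s_1(z)-\lambda_1\in\mathfrak P$ is empty or a coset of $\ker(B\to C/\mathfrak P)$. This kernel is closed and of infinite index, hence null. So for almost all $\lambda_1$, dividing $C$ by $f_1-s_1(z)-\lambda_1$ lowers its dimension. After $bM$ such steps we reach the zero ring. By Fubini's theorem, $z_\lambda$ is good for almost all $\lambda$. If $z$ and $\lambda$ are independent and Haar distributed, then $z_\lambda$ is Haar distributed, and the lemma follows.
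\end{proof}

Every coset of $G(\m)^r$ in $G(R)^r$ has a representative $x^0$ coming from $G(W)^r$. A random element of the coset is then $x^0\varphi(z)$, with $z$ random in $\m^{\oplus rD}$.

\begin{cor}\label{cor:avoid}
Let $\Sigma\subseteq G^r_\Z$ be a closed subset whose fibers in characteristics $0$ and $p$ have codimension at least $j$. For almost all $x\in G(R)^r$, the set $U\cap x^{-1}(\Sigma)$ has dimension at most $d-1-j$ if $j<d$, and is empty if $j\geq d$.
\end{cor}

\begin{proof}
Let $j'=\max(d-j,0)$. Apply Lemma~\ref{lem:trans} with $B=R$, $Y=U$, $\mathcal E=\mathcal O$, $\theta(z)=z$ and
\[
Z=\{(z,w)\in V_U^r\times_U\A_U^{j'}:x^0\varphi(z)\in\Sigma,\ w=0\}.
\]
Here $\dim Z\leq d-1+rD-j<rD+j'$. So for almost all $x$ there are $j'$ elements of $\m$ with no common zero on $U\cap x^{-1}(\Sigma)$. By Krull's height theorem, the closed set $x^{-1}(\Sigma)\subseteq\Spec R$ has dimension at most $j'$.
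\end{proof}

\begin{prop}\label{prop:upper}
If $(r-1)\ell\geq d$ and $(r-1)D\geq e$, then $Q(G(R),r)=1$.
\end{prop}

\begin{proof}
Note that $r\geq2$. By Corollary~\ref{cor:avoid} and parts (1) and (2) of Lemma~\ref{lem:dims}, almost all $x$ satisfy (C1) and (C2).

\emph{Condition (C3).} Let $Y$ be the restriction of $\operatorname{Proj}\operatorname{Sym}\Omega$ to $U$. Its geometric points are the pairs $(\alpha,\partial)$, with $\partial\neq0$ taken up to scalars. Stratifying $U$ by the fiber dimension of $\Omega$ shows that $Y$ has dimension at most $e-1$. Put $\mathcal E=\mathcal O\oplus\mathcal O(1)$ and $\theta(z)=(z,\dd z)$. At a point $(\alpha,\partial)$, the image of $R$ spans $k[\epsilon]$ over $k$, and the image of $\m$ spans an ideal containing a unit. So $\theta(\m)$ generates $\mathcal E$.

We treat two parts of $Y$ separately. On $Y[1/p]$ we let $B$ be the image of $\Z_p$. On the closed subscheme $p=0$ we let $B=\{a^p+pa':a,a'\in R\}$. In both cases $\theta$ is $B$-linear and $B$ has infinite image in every residue field.

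A point in a fiber of $\mathcal E^{\oplus rD}$ is a point $z$ of $\A^{rD}$ together with a tangent vector $z'$. Let $Z$ consist of those with $z\in V^r$ for which $x^0\varphi$ sends $z'$ to a vector induced by conjugation by some $X\in\g_k$. Then
\[
\dim Z\leq(e-1)+rD+D<2rD.
\]
Since $\partial$ kills $W$, the tuple $x^0\varphi(z)$ satisfies (C3) whenever $\theta(z)$ misses $Z$. By Lemma~\ref{lem:trans}, this happens almost surely.

\emph{Condition (C4).} Here we fix the conjugacy classes of the generators, and use the ring that they determine as the ring $B$ of scalars. By Corollary~\ref{cor:avoid} and Lemma~\ref{lem:dims}(3), almost every $y\in G(R)^r$ satisfies (C1) and has the following property: each nonempty locus $U_j\subseteq U$ on which $\delta(\alpha(y))=j$ has dimension at most $d-1-j$. Fix such a $y$, and put $B=B_y$. For $g\in G(\m)^r$, write $g\cdot y=(g_iy_ig_i^{-1})_i$. Then $B_{g\cdot y}=B$, and $R$ is finite over $B$ by Lemma~\ref{lem:finite}.

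Let $Y$ be the complement of the diagonal in $U\times_{\Spec B}U$, regarded as an $R$-scheme through the first factor. It is quasi-finite over $U$, and $B$ has infinite image in each of its residue fields. Put $\mathcal E=\mathcal O^{\oplus2}$ and $\theta(z)=(z\otimes1,1\otimes z)$. This is a continuous $B$-linear map to the finite $R$-module $(R\otimes_BR)^{\oplus2}$. At a geometric point $(\alpha,\beta)$ of $Y$, the image of $R$ spans $k\times k$, and the image of $\m$ spans an ideal with both projections nonzero. So $\theta(\m)$ generates $\mathcal E$.

Let $Z$ be the constructible set of $(\alpha,\beta,z',z'')$, with $z',z''\in V^r$, such that $\Ad(\varphi(z')\cdot\alpha(y))$ and $\Ad(\varphi(z'')\cdot\beta(y))$ are conjugate under $\GL(\g_k)$. Fix $(\alpha,\beta)$ above $U_j$, and fix $z''$. By Lemma~\ref{lem:dims}(4), the tuple $\varphi(z')\cdot\alpha(y)$ is confined to a set of dimension at most $D$. Hence $z'$ is confined to a set of dimension at most $D+r\ell+j$. The part of $Z$ above $U_j$ thus has dimension at most
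\[
(d-1-j)+rD+(D+r\ell+j)=d-1+r\ell+(r+1)D.
\]
This is less than $2rD$, because $D\geq3\ell$ and $r\geq2$ give
\[
d+r\ell\leq(2r-1)\ell\leq3(r-1)\ell\leq(r-1)D.
\]
By Lemma~\ref{lem:trans}, the tuple $g\cdot y$ satisfies (C4) for almost all $g$.

\emph{Conclusion.} The set $\mathcal X$ of tuples that do not generate an open subgroup is Borel, since generating a subgroup that contains $G(\m^j)$ is a closed condition. Let $\mathcal N$ be a Borel null set outside which (C1)--(C3) hold. By Proposition~\ref{prop:open}, for almost all $y$ we have $g\cdot y\notin\mathcal X\setminus\mathcal N$ for almost all $g$. As $g\cdot y$ is Haar distributed, Fubini's theorem shows that $\mathcal X$ is null.
\end{proof}

\section{Fewer generators do not suffice}\label{sec:lower}

We now prove the general forms of the two obstructions from Section~\ref{sub:ex}. If $H\subseteq G(R)$ is open and $\alpha$ is a geometric point of $U$, then $\alpha(H)$ meets every root subgroup in an infinite set. In particular, it is Zariski dense.

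\begin{prop}\label{prop:low1}
If $x\in G(\m)^r$ generates an open subgroup $H$, then $(r-1)c\geq d$.
\end{prop}

\begin{proof}
Let $S$ be a quotient domain of $R$ of dimension $d$, and let $P$ be a standard parabolic subgroup of codimension $c$. The tuples with a common fixed point on $G/P$ form a closed subset $\Sigma\subseteq G_S^r$. Its generic fiber is the image of $G\times^PP^r$. A regular semisimple element has only finitely many fixed points on $G/P$, so this fiber is irreducible of dimension $rD-(r-1)c$.

As $\Sigma$ contains the identity section, its local ring at the closed point of that section has dimension at least $d+rD-(r-1)c$. The section $x$ passes through the same point, and is cut out there by $rD$ equations. Therefore $x^{-1}(\Sigma)\subseteq\Spec S$ has dimension at least $d-(r-1)c$.

If this number is positive, there is a geometric point $\alpha$ of $U$ for which the $\alpha(x_i)$ lie in a proper parabolic subgroup, and so preserve its Lie algebra. The $R$-algebra generated by the $\Ad x_i^{\pm1}$ is closed in $E$, so it contains $\Ad H$. Hence the Zariski dense group $\alpha(H)$ acts reducibly on $\g_k$, a contradiction.
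\end{proof}

The second obstruction rests on Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}. It says that if $T$ is a complete Noetherian local domain and $I$ is a proper ideal generated by at most $\dim T-2$ elements, then the punctured spectrum of $T/I$ is connected. We need the following consequence, a version of the height bound for ideals of maximal minors.

\begin{lemma}\label{lem:conn}
Let $(S,\n)$ be a complete Noetherian local domain of positive dimension, and let $N$ be a finite $S$-module of rank $\rho\geq1$. If $M\subseteq\n N$ is generated by $s$ elements and $N/M$ has finite length, then $s\geq\dim S+\rho-1$.
\end{lemma}

\begin{proof}
Let $\bigoplus_iT_i$ be the symmetric algebra of $N$ modulo its $S$-torsion. This is a domain in which the ideal of elements of positive degree has height $\rho$. Its completion $T=\prod_iT_i$ is thus a complete Noetherian local domain of dimension at least $\dim S+\rho$. Since $\n^jN\subseteq M\subseteq\n N$ for some $j$, the zero set of $MT$ is the union of the zero sets of $NT$ and $\n T$. These meet only in the closed point. Both have positive dimension, because $T/NT=S$ and $T_i/\n T_i\neq0$ for all $i$. So the punctured spectrum of $T/MT$ is disconnected, and $s\geq\dim T-1$.
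\end{proof}

\begin{prop}\label{prop:low2}
If $x\in G(\m^2)^r$ generates an open subgroup $H$, then $(r-1)D\geq e$.
\end{prop}

\begin{proof}
Let $\p\neq\m$ be a prime, and put $S=R/\p$ and $N=(\Omega\oplus\g_R^*)\otimes_RS$. For $h\in H$, let $\dd h\cdot h^{-1}\in\g\otimes\Omega$ be its logarithmic derivative. Let $\iota\in\g\otimes\g^*$ be the canonical element. Then
\[
\gamma(h)=\dd h\cdot h^{-1}-(1-\Ad h)\iota
\]
is a continuous crossed homomorphism $H\to\g\otimes N$, where $H$ acts through the factor $\g$. Let $M\subseteq N$ be generated by the $rD$ coordinates of the $\gamma(x_i)$. Then $\gamma(H)\subseteq\g\otimes M$. Also $M\subseteq\m N$, because $x_i\in G(\m^2)$.

We claim that $N/M$ has finite length. If not, there are a geometric point $\alpha$ of $U$ and a nonzero pair $(\partial,X)\in\Hom_R(\Omega,k)\oplus\g_k$ that kills $M$. Choose $j$ with $G(\m^j)\subseteq H$, and let $u$ be a root subgroup with tangent vector $v$. Evaluating on $\gamma(u(a))$ gives
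\[
\partial(a)\,v=X-\Ad(u(\alpha(a)))X\qquad(a\in\m^j).
\]
So $\partial(a)=F(\alpha(a))$ on $\m^j$ for some polynomial $F$. Since $\alpha(\m^j)$ is infinite, the Leibniz rule gives the polynomial identity $F(st)=sF(t)+tF(s)$, which forces $F=0$. Thus $\partial$ vanishes on $\m^j$. Applying the Leibniz rule to multiples of some $a\in\m^j$ with $\alpha(a)\neq0$, we get $\partial=0$. Then $X$ is fixed by the Zariski dense group $\alpha(H)$, so $X=0$ as well. This contradiction proves the claim.

Lemma~\ref{lem:conn} now gives $rD\geq\dim R/\p+\dim_{\kappa(\p)}\Omega\otimes\kappa(\p)+D-1$, and we take the maximum over $\p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:SLn} and~\ref{thm:G}]
The upper bound in Theorem~\ref{thm:G} is Proposition~\ref{prop:upper}. The group $G(\m^2)$ contains an open subgroup generated by $\lr(G(R))$ elements, so the lower bound follows from Propositions~\ref{prop:low1} and~\ref{prop:low2}.

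For $\SL_n$ we have $c=\ell=n-1$ and $D=n^2-1$, so the two bounds agree. If $R$ is regular, then $\Omega$ is generated by $d$ elements. Hence $e\leq2d-1$, and $e/D\leq d/\ell$.
\end{proof}

Outside type $A$, our bounds need not agree.

\begin{question}
Is the lower bound in Theorem~\ref{thm:G} equal to $\pvr(G(R))$ in all types?
\end{question}

\subsection{An application to Galois representations}
For an odd regular prime $p$, the maximal pro-$p$ extension of $\Q(\zeta_p)$ unramified outside $p$ has a free pro-$p$ Galois group of rank $(p+1)/2$. This is a theorem of Shafarevich, which Greenberg \cite{Gr} used to construct representations with open image in $\GL_n(\Z_p)$. We can now say exactly how large a regular coefficient ring such a representation can fill.

\begin{cor}
Let $p$ be an odd regular prime not dividing $n\geq2$, and let $R$ be regular. There is a continuous homomorphism $\Gal(\overline\Q/\Q(\zeta_p))\to\SL_n(R)$ that is unramified outside $p$, trivial modulo $\m$, and has open image if and only if $d\leq(p-1)(n-1)/2$.
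\end{cor}

\begin{proof}
Let $G=\SL_n$ and $r=(p+1)/2$. As $G(\m)$ is a pro-$p$ group, such a homomorphism exists exactly when some tuple in $G(\m)^r$ generates an open subgroup. Apply Theorem~\ref{thm:SLn} and Proposition~\ref{prop:low1}.
\end{proof}

\section{Hereditarily just infinite groups of every lower rank}\label{sec:hji}

Our examples are inverse limits of wreath products, like those of Wilson \cite{Wi} and Vannacci \cite{Van}. Between the wreath products we insert abelian layers that produce the second obstruction of Section~\ref{sub:ex}. We need one lemma for each kind of layer. The first is a standard count that goes back to Gasch\"utz.

\begin{lemma}\label{lem:ab}
Let $K$ be a finite group generated by $a_1,\dots,a_s$, and let $q\nmid|K|$ be a prime. Let $V$ be a nontrivial absolutely irreducible $\F_q[K]$-module. If $m>(s-1)\dim V$, no lifts of the $a_i$ generate $V^m\rtimes K$. If $m=(s-1)\dim V$, random lifts fail to generate with probability at most $1/(q-1)$.
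\end{lemma}

\begin{proof}
A choice of lifts amounts to $m$ crossed homomorphisms $F_s\to V$. The lifts generate a proper subgroup exactly when, for some nonzero $K$-map $V^m\to V$, their images generate a complement to $V$ in $V\rtimes K$. These maps are the nontrivial $\F_q$-linear combinations of the projections, and all complements are conjugate. So the lifts generate if and only if the $m$ classes in $H^1(F_s,V)$ are linearly independent. This space has dimension $(s-1)\dim V$, and both statements follow.
\end{proof}

\begin{lemma}\label{lem:wr}
Let $K$ be a permutation group on a finite set $\Delta$, and let $a\in K^r$ with $r\geq2$. As $k\to\infty$, the probability that random lifts of the $a_i$ to $\Alt(k)\wr_\Delta K$ generate a subgroup containing the base group tends to $1$.
\end{lemma}

\begin{proof}
Put $T=\Alt(k)$ with $k\geq7$, so that $|\Aut T|=2|T|$. The free group $F=F_r$ acts on $\Delta$ through $a$. Let $N$ be the kernel of this action, and let $F_\omega$ be the stabilizer of $\omega$. The lifts define $\psi\colon F\to T\wr_\Delta K$, and the $\omega$-coordinate of $\psi$ is a homomorphism $\psi_\omega\colon F_\omega\to T$. Choosing lifts is the same as labeling the edges of the Schreier graph by elements of $T$. So each $\psi_\omega$ is uniformly distributed, and those belonging to different orbits are independent.

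By Dixon's theorem \cite{Di}, two random elements generate $T$ with probability tending to $1$. We may therefore assume that every $\psi_\omega$ is onto. Then $\psi_\omega(N)=T$ as soon as $|T|>|K|$. Since $T$ is nonabelian and simple, $\psi(N)=T^\Delta$ unless $\psi_\omega|_N$ and $\psi_{\omega'}|_N$ have the same kernel $N_0$ for some $\omega\neq\omega'$. We bound the probability of this for each pair.

Suppose that $\omega$ and $\omega'$ lie in different orbits. Given $\psi_\omega$, there are at most $|\Aut T|$ possibilities for $\psi_{\omega'}|_N$. Each has at most one extension to $F_{\omega'}$, since $T$ has trivial center. The probability is thus at most $2/|T|$.

Suppose that $\omega'=f\omega$ with $f\in F$. Then $L=\langle F_\omega,f\rangle$ normalizes $N_0$, and its action on $N/N_0\simeq T$ extends $\psi_\omega$ to a homomorphism $L\to\Aut T$. If $F_\omega$ has rank $\rho$, then $L$ has rank at most $\rho-1$ by Schreier's formula. The probability is thus at most $(2|T|)^{\rho-1}/|T|^\rho$. Both bounds tend to $0$.
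\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hji}]
Let $K_0$ be the trivial group, acting on a one-point set $\Delta_0$. Given a finite group $K_{i-1}$ acting faithfully and transitively on $\Delta_{i-1}$, put
\[
\Gamma_i=\Alt(k_i)\wr_{\Delta_{i-1}}K_{i-1}.
\]
Here $k_i\geq7$ is chosen so that the probability in Lemma~\ref{lem:wr} is at least $1-2^{-i}$ for every $a\in K_{i-1}^r$. The base group $B_i$ has trivial centralizer, and is the unique minimal normal subgroup of $\Gamma_i$.

Choose a prime $q_i>2^i$ not dividing $|\Gamma_i|$. Let $V_i$ be the tensor product, indexed by $\Delta_{i-1}$, of copies of the deleted permutation module of $\Alt(k_i)$ over $\F_{q_i}$. This is a $\Gamma_i$-module. Its restriction to $B_i$ is nontrivial and absolutely irreducible, so it is faithful. Put
\[
M_i=V_i^{(r-1)\dim V_i},\qquad K_i=M_i\rtimes\Gamma_i,
\]
and let $K_i$ act on $\Delta_i=M_i$ by affine maps. This action is faithful, and $M_i$ is transitive. Let $\Gamma$ be the inverse limit of
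\[
\Gamma_1\leftarrow K_1\leftarrow\Gamma_2\leftarrow K_2\leftarrow\cdots.
\]
A closed subgroup of $\Gamma$ is open if and only if, for all large $i$, its image in $\Gamma_i$ contains $B_i$ and its image in $K_i$ contains $M_i$.

We first show that $\Gamma$ is hereditarily just infinite. Let $H$ be open, and let $N\neq1$ be a closed normal subgroup of $H$. For large $i$, the image of $N$ in $\Gamma_i$ is nontrivial and normalized by $B_i$, so it contains a simple factor of $B_i$. The image of $H$ in $K_{i-1}$ contains $M_{i-1}$, so $H$ permutes these factors transitively. Thus the image of $N$ contains $B_i$. Its image in $K_i$ then contains $[M_i,B_i]=M_i$. Hence $N$ is open.

Next, let $H$ be any open subgroup. For large $i$ its image in $K_i$ is $M_i\rtimes H_i$, with $B_i\subseteq H_i\subseteq\Gamma_i$. By Lemma~\ref{lem:ab}, this group needs at least $r$ generators. So $\lr(\Gamma)\geq r$.

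Finally, take $r$ random elements of $\Gamma$. The probability that the group they generate in $\Gamma_i$ does not contain $B_i$ is at most $2^{-i}$. By Lemma~\ref{lem:ab}, the probability that it does, while the group they generate in $K_i$ does not contain $M_i$, is also at most $2^{-i}$. By the Borel--Cantelli lemma, $Q(\Gamma,r)=1$. Therefore $r\leq\lr(\Gamma)\leq\pvr(\Gamma)\leq r$.
\end{proof}

\begin{remark}
These groups are not virtually pro-$p$. We do not know whether a hereditarily just infinite pro-$p$ group can have finite lower rank greater than $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} Y. Barnea and M. Larsen, \emph{Random generation in semisimple algebraic groups over local fields}, J. Algebra 271 (2004), 1--10.

\bibitem{BLPV} Y. Barnea, A. Lucchini, M. Piccolo and M. Vannacci, \emph{Virtually generating graphs of pro-$p$ groups}, arXiv:2609.06650.

\bibitem{DR} H. B. Daniels and J. Rouse, \emph{Minimal subgroups of $\GL_2(\Z_S)$}, arXiv preprint, 2024.

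\bibitem{Di} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969), 199--205.

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math. 677 (2013), 71--134.

\bibitem{Gr} R. Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'e. 40 (2016), 83--119.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{KV} B. Klopsch and M. Vannacci, \emph{The lower rank of direct products of hereditarily just infinite groups}, arXiv:1603.05383.

\bibitem{LiSe} M. W. Liebeck and G. M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. 169 (2004), no. 802.

\bibitem{LM} A. Lubotzky and A. Mann, \emph{Powerful $p$-groups. II. $p$-adic analytic groups}, J. Algebra 105 (1987), 506--515.

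\bibitem{LS} A. Lubotzky and A. Shalev, \emph{On some $\Lambda$-analytic pro-$p$ groups}, Israel J. Math. 85 (1994), 307--337.

\bibitem{Lu} G. Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. 34 (1976), 201--213.

\bibitem{Mann} A. Mann, \emph{Positively finitely generated groups}, Forum Math. 8 (1996), 429--459.

\bibitem{Pink} R. Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra 206 (1998), 438--504.

\bibitem{PVR} \emph{Profinite groups of finite probabilistic virtual rank and automorphism orbit thinness}, arXiv:2612.11405.

\bibitem{Ri} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem{Row} L. H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

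\bibitem{Van} M. Vannacci, \emph{On hereditarily just infinite profinite groups obtained via iterated wreath products}, arXiv:1506.00139.

\bibitem{Wi} J. S. Wilson, \emph{Large hereditarily just infinite groups}, J. Algebra 324 (2010), 248--255.

\end{thebibliography}

\end{document}
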